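# Vortex Protection and Emission Bounds in Mergers of Large Vacuum Bubbles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Dvali *et al.* indicate that a vortex in the remnant of two merging SU($N$) bubbles suppresses the emitted radiation, and that it is ejected unless the relative phase equals $\pi$. We treat the problem rigorously for thin-wall bubbles, in the full matrix theory and for every $N\ge3$. Any sufficiently relaxed remnant has spin equal to its charge times its mean winding number, up to a controlled error. Its vorticity then survives for a parametrically large number of light-crossing times, with no symmetry or phase tuning. At relative phase $\pi$ we bound the emission for all times and find the energy locked in the vortex with its exact leading coefficient. The usual vortex holds twice the minimal amount and is linearly unstable. Vorticity in this model is therefore protected by angular momentum, although it is not protected by topology.

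***Introduction.*** Vortices have recently been proposed as the mechanism that limits the spin of a black hole [2]. The proposal draws on an analogy with saturons, objects of maximal entropy that can be realized as charged vacuum bubbles of a renormalizable theory [3,4].

Dvali, Kaikov, Kühnel, Valbuena-Bermúdez and Zantedeschi [1] simulated collisions of such bubbles for $N=4$. At relative phase $\Delta\theta=\pi$, a point symmetry keeps a vortex in the remnant and little energy is emitted. At $\Delta\theta=0.95\pi$, the vortex is expelled in a delayed burst. In $2+1$ dimensions, a vortex is also expelled when its host merges with a vortex-free bubble. Related numerical work covers collapsing bubbles [5] and boson stars [6,7].

The analytic results known to us concern stationary or perturbative configurations. For axisymmetric $Q$-balls of winding $n$ and charge $Q$, the spin is $J=nQ$ [8,9]. Their existence is proved in Ref. [10], which leaves stability open. Lifetimes of slowly rotating $Q$-balls are estimated in Ref. [11]. As noted there, a little matter far away can carry any amount of angular momentum, so minimizing the energy at fixed total $J$ does not protect a vortex.

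A merger remnant is neither stationary nor axisymmetric. Here we control arbitrary time-dependent remnants of radius $R\gg1/m$, where $m$ is the mass gap and $f$ below is the symmetry-breaking scale. There are three main results.

- *Spin forces vorticity.* A vortex-free remnant with $J\sim Q$ needs an excess energy of at least $\sim f^2R\,(mR)^{1/7}$. A vortex needs only $\sim f^2R\ln(mR)$.
- *No tuning is needed.* At the latter energy, vorticity lasts for at least $\sim R\sqrt{mR}$. It also survives a merger with any sufficiently light projectile.
- *Emission is bounded.* At $\Delta\theta=\pi$ the remnant retains an energy $\propto f^2R\ln(mR)$ for all times, and we compute the optimal coefficient.

We first set up the model and prove a rigidity lemma. We then apply it to mergers and close with the implications and limitations for black holes.

***A Model for Large Bubbles.*** We use the theory of Refs. [1,3]. The field $\Phi$ is a traceless Hermitian $N\times N$ matrix, with $\langle A,B\rangle=\mathrm{Tr}AB$ and $|A|^2=\langle A,A\rangle$. We measure $\Phi$ in units of $f$, lengths in $1/m$, energies in $m/\alpha$, and charge and spin in $1/\alpha$, where $m^2=\alpha f^2$. Then

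$$\mathcal L=\tfrac12\langle\partial_\mu\Phi,\partial^\mu\Phi\rangle-V,\qquad V=\tfrac12|G|^2,\qquad G=\Phi-\Phi^2+\tfrac{\mathbb 1}{N}\mathrm{Tr}\,\Phi^2 .\tag{1}$$

Note that $G$ is the gradient of $W=\frac12\mathrm{Tr}\,\Phi^2-\frac13\mathrm{Tr}\,\Phi^3$. Fields on $\mathbb R^3$ are taken smooth, with $\Phi\in H^1$ and $\dot\Phi\in L^2$. The $L^2$ norm is $\|\cdot\|$. Positive constants $c,C$ depend only on $N$ unless stated otherwise, and may change from line to line.

The vacua form manifolds $M_k$, $0\le k<N/2$, on which $\Phi=\Lambda_k(\mathcal P-k/N)$. Here $\mathcal P$ is a projector of rank $k$ and $\Lambda_k=N/(N-2k)$. We will need

$$|G|\ge c\,\mathrm{dist}\big(\Phi,\textstyle\bigcup_kM_k\big).\tag{2}$$

To see this, write the eigenvalues of $\Phi$ as $\frac12+\nu_i$, and let $\bar\nu^2$ be the mean of $\nu_i^2$. The eigenvalues of $G$ are $\bar\nu^2-\nu_i^2$. At a vacuum their linearization vanishes only if $\nu_i\delta\nu_i$ is independent of $i$. Tracelessness and $N\ne2k$ then force $\delta\nu=0$. For large fields, $\bar\nu\ge N$, the identity $\sum\nu_i=-N/2$ gives

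$$\tfrac N2\le\Big|\tfrac N2+\bar\nu\sum\mathrm{sgn}\,\nu_i\Big|\le\sum\big||\nu_i|-\bar\nu\big|\le\sqrt N\,|G|/\bar\nu .$$

Compactness covers the remaining fields.

We take the charge along $T=\mathrm{diag}(\frac12,-\frac12,0,\dots)$:

$$Q=\int\langle\dot\Phi,K\rangle,\qquad K=i[\Phi,T],\qquad I=|K|^2 .$$

On $M_1\cong\mathbb{CP}^{N-1}$, where $\mathcal P=vv^\dagger$,

$$W=\sigma\equiv\frac{N(N-1)}{6(N-2)^2},\qquad \frac I{I_*}=|v_1|^2+|v_2|^2-\big(|v_1|^2-|v_2|^2\big)^2,\qquad I_*\equiv\frac{\Lambda_1^2}2 .\tag{3}$$

Thus $I$ has a nondegenerate maximum along the circle $\mathcal C\subset M_1$ given by $v=(e^{i\theta},1,0,\dots)/\sqrt2$. We write $q=\mathrm{dist}(\Phi,\mathcal C)$.

For $q<\delta_0$, a small fixed constant, we define the Goldstone phase as $\theta=\arg\mathcal P_{12}$, with $\mathcal P$ the projector on the largest eigenvalue of $\Phi$. Write $d\theta=\langle H,d\Phi\rangle$. On $\mathcal C$ one has $H=-K/I_*$. Since $G$ is a polynomial in $\Phi$, it does not rotate eigenvectors, and so

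$$\langle K,G\rangle=\langle H,G\rangle=0 .\tag{4}$$

In this basis the ansatz of Ref. [1] is a real multiple of a point of $\mathcal C$. It lies in the linear space

$$\mathcal S:\qquad\Phi=\begin{pmatrix}a&\psi\\ \bar\psi&a\end{pmatrix}\oplus\frac{-2a}{N-2}\,\mathbb 1 ,$$

which the field equation preserves. We assume $\Phi\in\mathcal S$ only where we say so.

Given a large charge $Q>0$, we define $R$, $\omega$ and $E_*$ by the known thin-wall relations [2,4]

$$Q=I_*\omega\,\frac{4\pi R^3}3,\qquad\omega^2=\frac{4\sigma}{I_*R},\qquad E_*=\frac{20\pi}3\sigma R^2 .\tag{5}$$

In particular $Q\sim R^{5/2}$. An *$\varepsilon$-state* is any field of charge $Q$ with

$$E\le E_*+\varepsilon,\qquad R\le\varepsilon\le c_0R^2,$$

where $c_0$ is a small constant. We set $\lambda=\sqrt\varepsilon/R$. All statements are for sufficiently large $R$.

***Rigidity of the Remnant.*** An $\varepsilon$-state can contain vortex lines, voids and satellite bubbles, so it cannot be treated by linearization. The following lemma takes the place of linearization.

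**Lemma.** *Every field of charge $Q$ has $E\ge E_*-CR$. An $\varepsilon$-state has a decomposition*

$$\dot\Phi=\omega'K+\Pi,\qquad\nabla\Phi=(1-b)\,\mathbf e\,G+\mathbf D,$$

*with $\omega'$ constant, $0\le b\le1$ and $|\mathbf e|=1$. It also has a centre $X$. With $B=B_R(X)$, $r=|x-X|$, $\ell=C\lambda^{1/3}R$ and cylindrical coordinates $(s,\varphi,z)$ about $X$:*

*(a) $\frac12\|\mathbf D\|^2+\frac12\|\Pi\|^2\le E-E_*+CR$, and $\omega'=\omega\,(1+O(\lambda))$.*

*(b) $\int_Bq^2+\int_{B^c}|\Phi|^2\le C\lambda R^3$.*

*(c) $\|\hat\varphi\cdot\nabla\Phi\|^2\le C\lambda R^2$.*

*(d) The energy in $r>R+\ell$ is at most $C\varepsilon$, and $\int_{r<R-\ell}\,g\le C\varepsilon$ for $g=|\nabla\Phi|^2+V+\omega^2q^2$.*

The proof combines the Bogomolny and Modica–Mortola bound [12] with the quantitative isoperimetric inequality [13]. The latter states that for every $F\subset\mathbb R^3$ of finite volume and perimeter there is a ball $B'$ of equal volume with

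$$|F\triangle B'|^2\le C|F|^2\left(\mathrm{Per}F/\mathrm{Per}B'-1\right).\tag{6}$$

Stability results of this type are known for the scalar Allen–Cahn energy [14]. Here we must also handle a matrix field, several vacua and a fixed charge, with errors below the energy of one vortex.

*Step 1: a modified Bogomolny identity.* Let $w_1$ exceed all vacuum values of $W$, and let $A$ be a large constant. Set

$$b(w)=\min\{1,\,A\omega^2(1+|w-\sigma|^{-1/2})\}$$

for $0\le w\le w_1$, and $b=1$ otherwise. Define

$$U=\frac1\sigma\int_0^{W(\Phi)}(1-b(w))\,dw .$$

Then $0\le U\le C\min(1,|\Phi|^2)$. Since $|w-\sigma|^{-1/2}$ is integrable, $W/\sigma=(1+O(\omega^2))\,U$ for $0\le W\le w_1$.

Take $b=b(W)$ and $\mathbf e=\nabla W/|\nabla W|$, with $\mathbf e$ arbitrary where $\nabla W=0$. This defines $\mathbf D$. Expanding $|\mathbf D|^2$ gives

$$\tfrac12|\nabla\Phi|^2+V=\sigma|\nabla U|+\tfrac12|\mathbf D|^2+b(2-b)V .\tag{7}$$

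*Step 2: a pointwise bound.* With $d=\min(q,|\Phi|)$, we claim

$$\frac I{I_*}+c\,d^2\le(1+C\omega^2)\,U^{3/2}+\frac{bV}{9I_*\omega^2}.\tag{8}$$

Outside small fixed neighbourhoods of the nonzero vacua, Eq. (2) bounds the left side by $CV$. Since $b\ge A\omega^2$, a large $A$ suffices there.

On $M_k$ with $k\ge2$, we have $|[T,\mathcal P]|\le|T|$ and hence $I/I_*\le\Lambda_k^2/\Lambda_1^2$. On the other hand,

$$\frac W\sigma=\frac{\Lambda_k^2}{\Lambda_1^2}\,\frac{k(N-k)}{N-1}>\frac{\Lambda_k^2}{\Lambda_1^2}>1 .$$

So $I/I_*<(W/\sigma)^{3/2}$ strictly, and Eq. (8) holds near $M_k$ for small $c$.

Near $M_1$, Eqs. (2) and (3) give $|W-\sigma|\le C_1|G|^2$ and $I/I_*+cd^2\le(W/\sigma)^{3/2}+C_1|G|$, with $C_1$ independent of $A$. If $b<1$, then $b/\omega^2\ge A/(\sqrt{C_1}|G|)$, and the last term of Eq. (8) exceeds $C_1|G|$ for large $A$. If $b=1$, we use $C_1|G|\le V/(9I_*\omega^2)+C\omega^2$ and $U\ge\frac12$. This proves Eq. (8).

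*Step 3: the energy.* Choose $\omega'=Q/\int I$. Then $\|\dot\Phi\|^2=Q^2/\int I+\|\Pi\|^2$. Let $Y=\int U^{3/2}$, $Z=\int b(2-b)V$ and $c_3=(36\pi)^{1/3}$. The coarea formula and the Minkowski and isoperimetric inequalities give

$$\Delta\equiv\int|\nabla U|-c_3Y^{2/3}\ge\int_0^\infty\Big(\mathrm{Per}\{U>\tau\}-c_3|\{U>\tau\}|^{2/3}\Big)d\tau\ge0 .\tag{9}$$

Put $\mathcal A=4\pi\sigma R^2=\frac34I_*\omega^2|B|$ and

$$j=\frac{\int I}{I_*|B|},\qquad y=(1+C\omega^2)\frac Y{|B|},\qquad\xi=y+\frac Z{12\mathcal A}.$$

Integrating Eq. (8) gives $\xi-j\ge c\int d^2/|B|$. Equation (7) gives

$$E\ge\mathcal A\Big[\frac2{3j}+(1-C\omega^2)\,y^{2/3}\Big]+Z+\sigma\Delta+\tfrac12\|\mathbf D\|^2+\tfrac12\|\Pi\|^2 .$$

Since $E_*=\frac53\mathcal A$, we may assume $E\le2\mathcal A$. Then $\frac13\le j\le\xi\le4$ and $y\ge\frac16$. Concavity gives $y^{2/3}+Z/(2\mathcal A)\ge\xi^{2/3}$. The function $2/(3\xi)+\xi^{2/3}$ has a unique, nondegenerate minimum $\frac53$ at $\xi=1$. Therefore

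$$E-E_*+CR\ge\tfrac12\|\mathbf D\|^2+\tfrac12\|\Pi\|^2+\sigma\Delta+\tfrac12Z+cR^2\big[(\xi-1)^2+\xi-j\big].\tag{10}$$

For an $\varepsilon$-state this yields

$$\Delta+Z\le C\varepsilon,\qquad\int d^2\le CR\varepsilon,\qquad j,y=1+O(\lambda).$$

The first claim and (a) follow, because $\omega'=\omega/j$.

*Step 4: the shape.* By Eq. (9), some level set $F=\{U>\tau\}$ with $\frac13<\tau<\frac23$ has isoperimetric deficit at most $C\varepsilon$. Its volume is at most $CY$. On $F$ we have $q\le Cd$, and off $F$ we have $|\Phi|\le Cd$. Thus

$$\int_Fq^2+\int_{F^c}|\Phi|^2\le CR\varepsilon .\tag{11}$$

Now use $|U-1|\le C(q+\omega^2)$ on $F$ and $U\le C|\Phi|^2$ off $F$. Cauchy–Schwarz gives $\int|U-1_F|\le C\lambda R^3$, so $|F|=|B|\,(1+O(\lambda))$. Equation (6) then supplies a point $X$ with

$$|F\triangle B|+\int|U-1_B|\le C\lambda R^3 .\tag{12}$$

Equations (11) and (12) imply (b). They fix $X$ up to $O(\lambda R)$, and such a shift only changes constants.

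For (c), take $\mathbf k=(x-X)/\max(r,R)$. It satisfies $|\mathbf k|\le1$, $\mathbf k\perp\hat\varphi$ and $0\le\nabla\!\cdot\mathbf k\le3/R$. Hence

$$\tfrac12\int|\nabla U|\,e_\varphi^2\le\int|\nabla U|(1+\mathbf e\cdot\mathbf k)=\int|\nabla U|-\int U\,\nabla\!\cdot\mathbf k\le C\lambda R^2,$$

since both of the last two integrals equal $4\pi R^2(1+O(\lambda))$. Equation (7) gives $(1-b)^2|G|^2\le2\sigma|\nabla U|+|\mathbf D|^2$, and (c) follows.

*Step 5: localization.* We treat two cases together. Either $S_r$ is the exterior of $B_r(X)$, with $r\ge R$ and $U_0=0$. Or $S_r=B_r(X)$, with $r\le R$ and $U_0=U|_{M_1}$. Define

$$\mu(r)=\int_{S_r}|U-U_0|,\qquad E_r=\int_{S_r}\big(\tfrac12|\nabla\Phi|^2+V\big).$$

By Eq. (12), $\mu\le C\lambda R^3$.

Replace $U$ by $U_0$ in $S_r$. This creates a jump of total variation $|\mu'|$ and lowers $Y$ by at most $C\mu$. The inequality $\Delta\ge0$ for the new function gives $\int_{S_r}|\nabla U|\le\Delta+|\mu'|+C\mu/R$. By Eq. (7),

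$$E_r\le C\big(\varepsilon+|\mu'|+\mu/R\big).$$

Next, Eq. (2) and the stationarity of $W$ at the vacua give $|U-U_0|\le C(V+|U-U_0|^{3/2})$. The Sobolev inequality for $|U-U_0|1_{S_r}$ then gives $\mu^{2/3}\le C(1+E_r+|\mu'|)$. Since $\mu/R\le C\lambda^{1/3}\mu^{2/3}$, the term $\mu/R$ can be absorbed:

$$E_r+\mu^{2/3}\le C(\varepsilon+|\mu'|).$$

Wherever $|\mu'|>\varepsilon$, the monotone function $\mu^{1/3}$ has slope at least $c$ in modulus. Because $\mu(R)^{1/3}\le C\lambda^{1/3}R$, some $r$ within $\ell$ of $R$ has $|\mu'|\le\varepsilon$. At that radius $E_r\le C\varepsilon$ and $\mu\le C\varepsilon^{3/2}\le CR\varepsilon$.

The volume of $F\cap S_r$ in the exterior case, or of $S_r\setminus F$ in the interior case, is at most $C\mu$. With Eq. (11), this bounds $\int_{S_r}\omega^2|\Phi|^2$, respectively $\int_{S_r}\omega^2q^2$, by $C\varepsilon$. Finally $|\dot\Phi|^2\le2|\Pi|^2+C\omega^2|\Phi|^2$, which completes (d). ∎

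***Vorticity in Bubble Mergers.*** By the *remnant* at a given time we mean $(\Phi,\dot\Phi)$ multiplied by a radial cutoff that removes the outgoing radiation. From now on $Q$ and $E$ refer to the remnant, and the emitted energy is $E_{\rm in}-E$. By causality, the remnant and the full solution evolve identically in the domain of dependence of the uncut ball.

The spin of an $\varepsilon$-state is

$$J=-\int_{B_{2R}(X)}\langle\dot\Phi,\partial_\varphi\Phi\rangle .$$

Call a circle of constant $(s,z)$ *regular* if $q<\delta_0$ all along it. Let $n(s,z)$ be the integer winding of $\theta$ on regular circles, and zero on the others. The *mean winding* $\bar n$ is the volume average of $n$ over $B$. If $\bar n\neq0$, some loops in the bubble have quantized nonzero circulation.

**Theorem 1 (spin forces vorticity).** *Every $\varepsilon$-state obeys*

$$|J/Q-\bar n|\le C\,\mathcal E,\qquad\mathcal E\equiv\varepsilon^{7/12}R^{-2/3}+\varepsilon R^{-5/4},\tag{13}$$

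$$\frac{J^2}{2\mathcal M}\le(1+C\sqrt\lambda)(\varepsilon+CR),\qquad\mathcal M\equiv\tfrac25\,\omega QR^2 .\tag{14}$$

The error $\mathcal E$ is small for $\varepsilon\ll R^{8/7}$. So a remnant that cools below this scale with $|J|\gtrsim Q$ contains vortices, whatever the collision that produced it. Equation (14) says that a spinning remnant withholds at least its rigid-body rotational energy from the radiation, up to the stated errors.

**Theorem 2 (persistence).** *If the initial data form an $\varepsilon$-state with total momentum $|\mathbf P|\le\varepsilon$, then for $|t|\le cR^3/\varepsilon$*

$$|\bar n(t)-\bar n(0)|\le C\,\mathcal E+\frac{C\,\varepsilon\,|t|}{Q\ln(R^2/\varepsilon)}.\tag{15}$$

For $\varepsilon\sim R\ln R$ and $J\sim Q$, the vorticity therefore lasts for a time of at least $cR^{3/2}$. No symmetry is assumed.

For the third result, let $\mathcal R$ be the rotation by $\pi$ about the $z$ axis and let $\Sigma=\mathrm{diag}(1,-1,1,\dots,1)$. Call a field *odd* if $\Phi(\mathcal Rx)=\Sigma\Phi(x)\Sigma$. This is the point symmetry noticed in Ref. [1]. Two identical bubbles colliding in the $xy$ plane with $\Delta\theta=\pi$ give odd data, at any speed and impact parameter. The solution and its remnants stay odd for all times.

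**Theorem 3 (optimal emission bound).** *The infimum of the energy over odd fields of charge $Q$ is*

$$E_*+\pi I_*R\ln R+O(R\ln\ln R).\tag{16}$$

*Over odd fields with values in $\mathcal S$, it is*

$$E_*+2\pi I_*R\ln R+O(R\ln\ln R).\tag{17}$$

*Without the symmetry constraint it is $E_*+O(R)$.*

At $\Delta\theta=\pi$ the emitted energy thus never exceeds $E_{\rm in}$ minus (16). For initial data built from the ansatz of Ref. [1], the stronger bound with (17) applies. Neither statement assumes that the remnant relaxes.

*Proof of Theorem 1.* By (a) and (c), the contribution of $\Pi$ to $J$ is at most $CR\sqrt\varepsilon\sqrt{\lambda R^2}=C\lambda^{3/2}R^3$. With Eq. (4), and $D_\varphi=\hat\varphi\cdot\mathbf D$,

$$J=-\omega'\int_{B_{2R}(X)}s\,\langle K,D_\varphi\rangle+O(\lambda^{3/2}R^3).\tag{18}$$

By (b), $\int_{B_{2R}(X)}s^2I=\frac25I_*|B|R^2(1+O(\sqrt\lambda))$. Cauchy–Schwarz and (a) now give Eq. (14), since $\sqrt{\mathcal M\varepsilon}\sim\lambda R^3$.

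On any circle with $s\ge1/\omega$,

$$\max q^2\le\frac1{2\pi s}\oint q^2\,dl+2\oint q|\nabla q|\,dl\le\frac2\omega\oint g\,dl .$$

By (d), the irregular circles with $s\ge1/\omega$ and $r<R-\ell$ therefore fill an area of at most $C\varepsilon/\omega$ in the $(s,z)$ plane. Let $\mathcal G\subset B$ be the union of the regular circles. Allowing for the tube $s<1/\omega$ and the shell $r>R-\ell$, we find

$$|B\setminus\mathcal G|\le C\eta R^3,\qquad\eta=\lambda^{1/3}+\varepsilon R^{-3/2}.$$

On $\mathcal G$ we have $|K+I_*H|\le Cq$. Hence (b) gives $\|K+I_*1_{\mathcal G}H\|^2\le C\eta R^3$. Moreover, by Eq. (4),

$$\int_{\mathcal G}s\,\langle H,D_\varphi\rangle=\int_{\mathcal G}\partial_\varphi\theta=|B|\,\bar n,$$

which also shows $|\bar n|\le C\sqrt{\varepsilon/R}$. Replacing $K$ by $-I_*1_{\mathcal G}H$ in Eq. (18) gives

$$J=(\omega'/\omega)\,Q\,\bar n+O\big(Q\sqrt{\eta\,\varepsilon/R}\big).$$

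Since $\omega'/\omega=1+O(\lambda)$ and $\sqrt{\eta\,\varepsilon/R}\le\mathcal E$, Eq. (13) follows. ∎

*Proof of Theorem 2.* Energy and charge are conserved, so the Lemma holds at every time. Put $X(0)=0$. The momentum density $\mathbf p=-\langle\dot\Phi,\nabla\Phi\rangle$ obeys $|\mathbf p|\le T_{00}$. By (d), the energy outside $B_{2R}(X(t))$ is at most $C\varepsilon$.

We first bound the drift. Let $\chi_0$ fall from $1$ to $0$ between $|x|=13R$ and $26R$, and set $\Xi=\int\chi_0\,x\,T_{00}$. As long as $|X(t)|\le11R$,

$$|\Xi-EX|\le3RE,\qquad|\dot\Xi|=\Big|\int\chi_0\,\mathbf p+\int x\,(\mathbf p\cdot\nabla\chi_0)\Big|\le C\varepsilon .$$

Thus $|X(t)|\le6R+C\varepsilon|t|/E\le7R$ for $|t|\le cR^3/\varepsilon$. At nearby times the balls $B_{2R}(X)$ must overlap, because each holds most of the energy. So $X$ cannot jump by more than $4R$, and the bound propagates over the whole interval.

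Next set $L=R/\sqrt\lambda$. Let $\chi=1$ for $|x|\le13R$, $\chi=0$ for $|x|\ge L$, and $\chi=\ln(L/|x|)/\ln(L/13R)$ in between. Define $J_\chi=\int\chi\,(x\times\mathbf p)_z$. In coordinates about the origin, conservation of angular momentum gives

$$|\dot J_\chi|=\Big|\int\chi'\,\langle\partial_r\Phi,\partial_\varphi\Phi\rangle\Big|\le\frac{C\varepsilon}{\ln(R^2/\varepsilon)}.$$

The momentum inside $B_{2R}(X)$ is $O(\varepsilon)$, so moving the axis to $X$ changes the angular momentum there by $O(R\varepsilon)$. The region outside this ball contributes at most $CL\varepsilon=C\lambda^{3/2}R^3$. Hence $|J_\chi-J|\le CQ\mathcal E$. Applying Eq. (13) at times $0$ and $t$ gives Eq. (15). ∎

*Proof of Theorem 3.* Set $\kappa=\omega$ in the general case and $\kappa=1$ in $\mathcal S$. Both (16) and (17) then read $E_*+2\pi I_*R\ln(\kappa R)+O(R\ln\ln R)$.

For the upper bounds, take $\dot\Phi=KQ/\int I$ and

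$$\Phi=\rho\,\Lambda_1\Big(vv^\dagger-\frac1N\Big),\qquad\rho=\frac1{1+e^{r-R}},\qquad v=\Big(e^{i\varphi}\sin\frac\beta2,\ \cos\frac\beta2,\ 0,\dots\Big).\tag{19}$$

Then $I=I_*\rho^2\sin^2\beta$, and the static energy density is

$$6\sigma\rho'^2+\tfrac12I_*\rho^2\big(|\nabla\beta|^2+s^{-2}\sin^2\beta\big).$$

In the general case choose $\beta=\frac\pi2\min(1,\omega s)$. In $\mathcal S$ choose $\beta=\frac\pi2$ and multiply $\rho$ by $\min(1,s)$, which gives a core of energy $O(R)$. Corners can be smoothed at negligible cost.

In both cases $\int I=I_*|B|+O(R^2)$, and the wall costs $\mathcal A+O(R)$. The remaining gradients cost $2\pi I_*R\ln(\kappa R)+O(R)$. These fields are odd and have $J=Q$ and $\mathbf P=0$, up to exponentially small tails. A constant $v=(1,1,0,\dots)/\sqrt2$ gives instead $E_*+O(R)$, which together with the Lemma proves the last claim.

For the lower bounds we may assume $\varepsilon=CR\ln R$. The set $F$ is invariant under $\mathcal R$, so by Eq. (12) we may place $X$ on the axis. Define

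$$\delta=1/\ln R,\qquad s_0=1/(\kappa\delta^3),\qquad s_1=\delta R .$$

The cylinder $s\le2s_1$, $|z|\le(1-\delta)R$ lies in $r<R-\ell$. So the integral $\bar g(z)$ of $g$ over its slice at height $z$ obeys $\int\bar g\,dz\le C\varepsilon$.

For $q<\delta_0$ we have $g\ge|\nabla q|^2+c\kappa^2q^2$. In $\mathcal S$ this follows from Eq. (2), because the nearest vacuum then lies on $\mathcal C$. Consequently, any curve on which $q$ runs through $[\delta/4,\delta/2]$ or $[\delta/2,\delta]$ has

$$\int g\,dl\ge c\kappa\delta^2 .\tag{20}$$

Among the circles in the cylinder with $s_0\le s\le s_1$, call *good* those on which $q<\delta$ throughout. The others are of two kinds, and we bound their weight $\int ds\,dz/s$.

*(i) Circles on which $q$ takes values below $\delta/2$ and at least $\delta$.* By Eq. (20) their weight is at most $C\varepsilon/(\kappa\delta^2s_0)\le CR$.

*(ii) Circles on which $q\ge\delta/2$ throughout.* Discard the heights at which, for at least half of the angles, $q>\delta/4$ on the whole segment $s_1\le s\le2s_1$. There $\bar g\ge c\omega^2\delta^2s_1^2$. These heights have measure at most $C\ln^5R$ and contribute a weight of at most $C\ln^6R$.

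At any other height, let $s_*(z)$ be the largest radius of a circle of this kind. At least half of the radial rays satisfy Eq. (20) beyond $s_*$, so $\bar g\ge c\kappa\delta^2s_*$. The weight is therefore at most $\int(s_*/s_0)\,dz\le CR$.

On a good circle, oddness gives $\theta(\varphi+\pi)=\theta(\varphi)+\pi$ modulo $2\pi$. The winding is odd, so $\oint|\nabla\theta|^2dl\ge2\pi/s$. Also $\nabla\theta=\langle H,\mathbf D\rangle$ and $|H|^2\le(1+C\delta)/I_*$. Thus

$$\tfrac12\|\mathbf D\|^2\ge(1-C\delta)\,\pi I_*\Big[2(1-\delta)R\ln\frac{s_1}{s_0}-CR\Big].$$

Since $\ln(s_1/s_0)=\ln(\kappa R)-4\ln\ln R$, part (a) completes the proof. ∎

The factor of two between (16) and (17) has a simple origin. The manifold $M_1$ is simply connected, so the field can stay in the broken vacuum across the core. The core then widens from $1/m$ to $1/\omega$. Such core escape is familiar from semilocal strings [15], and the possibility of unwinding is mentioned in Ref. [2]. Here it gives a dynamical instability.

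**Corollary 1.** *Consider any stationary vortex solution in $\mathcal S$, with $a=a(s,z)$ and $\psi=\varrho(s,z)e^{i(\varphi-\omega't)}$, $\varrho$ real. Suppose $E\le E_*+A'R\ln R$ for a fixed $A'$. For large $R$ it is linearly unstable in the full theory, with growth rate at least $cR^{-5/16}$. The constants here may depend on $A'$.*

*Proof.* Add $\zeta\,\mathrm{diag}(1,-1,0,\dots)$ to $\Phi$. By SU(2) invariance, $V$ depends on $\psi$ and $\zeta$ only through $|\psi|^2+\zeta^2$. Hence $\zeta$ decouples at linear order and sees the same potential $\mathcal U(s,z)$ as $\psi$:

$$\ddot\zeta=(\nabla^2-\mathcal U)\zeta,\qquad(-\nabla^2+s^{-2}+\mathcal U)\varrho=\omega'^2\varrho .$$

For $\zeta=\varrho h$, integration by parts gives

$$\int\big(|\nabla\zeta|^2+\mathcal U\zeta^2\big)=\int\varrho^2\big(|\nabla h|^2+\omega'^2h^2-h^2/s^2\big).$$

Take $h=h_1(\ln s/\ln R)\,h_2(z/R)$ with fixed bump functions. Here $h_1=1$ on $[\frac18,\frac14]$ with support in $[\frac1{16},\frac5{16}]$, and $h_2=1$ on $[-\frac14,\frac14]$ with support in $[-\frac12,\frac12]$. Then $|\nabla h|^2+\omega'^2h^2\le C/(s\ln R)^2$.

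By (d), $\int\varrho^2/s^2\le CR\ln R$ on the support of $h$. The positive terms are thus at most $CR/\ln R$. The good circles above, with $\kappa=1$, have $\varrho\ge c$ and make the negative term at most $-cR\ln R$. Finally $\|\zeta\|^2\le CR^{13/8}\ln R$. So $-\nabla^2+\mathcal U$ has spectrum below $-cR^{-5/8}$. ∎

This perturbation is odd, so tuning $\Delta\theta=\pi$ does not remove it. An evolution confined to $\mathcal S$ cannot see it. By Theorem 2, however, the instability leaves $\bar n=1+o(1)$ for all $t\ll R^{3/2}$, far longer than its growth time.

Theorem 2 also covers an entire collision, with no assumption about cooling.

**Corollary 2.** *Let the vortex bubble (19), cut off at $r=3R/2$, be hit by any initially disjoint configuration of energy at most $\varepsilon$, where $R\ln R\le\varepsilon\ll R^{8/7}$. Then $\bar n(t)=1+o(1)$ for all $t\ll Q\ln R/\varepsilon$.*

*Proof.* The projectile has momentum at most $\varepsilon$. By the Lemma, its charge is at most $C\varepsilon^{5/4}$ in modulus. As $dE_*/dQ=\omega$, this shifts $E_*$ by at most $C\varepsilon$. The combined system is therefore a $C\varepsilon$-state with $J(0)=Q+O(R\varepsilon)$. Theorems 1 and 2 apply with $\mathcal E=o(1)$. ∎

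This time window exceeds $R^{19/14}$, much longer than a crossing time. For energy ratios well below $(mR)^{-6/7}$, the vortex thus survives at every relative phase, SU($N$) orientation and impact parameter. The prompt ejection found in Ref. [1] for a vortex merging with a vortex-free bubble does not occur in this regime.

***Consequences for Black Holes.*** Three features of the bubble laboratory follow from these results.

First, the link between spin and vorticity holds without stationarity or axial symmetry, in the form $J\simeq\bar nQ$. The mean winding is continuous. A straight line displaced by $x_0$ gives $\bar n\simeq(1-x_0^2/R^2)^{3/2}$, as is familiar for helium droplets [16]. In those droplets surface waves can also carry angular momentum [17]. Equation (13) bounds all such contributions at once.

Second, a delayed ejection burst is not a prompt consequence of imperfect phase tuning alone. Once a large remnant with $J\sim Q$ has relaxed to the vortex energy scale, it keeps its vorticity for at least $\sim\sqrt{mR}$ crossing times. This protection comes from conservation laws. In the regime studied here, it replaces the topological argument of Refs. [1,2].

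Third, the suppression of emission can be quantified. In physical units the optimal withheld energy at $\Delta\theta=\pi$ is $\pi I_*f^2R\ln(mR)$, and twice that within $\mathcal S$. The latter is a fraction

$$\frac{9N}{10(N-1)}\,\frac{\ln(mR)}{mR}$$

of the mass. A slow equal-mass merger that retains its charge releases the fraction $2^{1/5}-1\approx0.15$. So a single vortex cannot enforce near-total suppression in very large bubbles. A size-independent fraction is enforced by Eq. (14) when $J/R^3$ is a small constant. That bound, with $\mathcal M=\frac8{25}E_*R^2$, has the same form as the rotational energy $J^2/(2MR^2)$ of a slowly spinning Kerr black hole.

The results have definite limits. They are classical and asymptotic in $mR$ at fixed $N$, and the constants are not evaluated. They therefore give no numerical bound at the saturation point $mR\sim1$ or at the parameters simulated in Ref. [1]. We have not proved that an equal-mass remnant cools while keeping its spin, and Theorem 2 gives only a lower bound on the lifetime. Any transfer to black holes still rests on the conjectured correspondence of Refs. [2,3].
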